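\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newcommand{\opr}[1]{\widehat{\mathrm{#1}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Unitary arrival in the interacting case and the dynamical meaning of conjugacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The eigenfunctions of the confined time of arrival operators of an interacting particle have been seen numerically to arrive at the arrival point at their eigenvalues. This is proved here for small eigenvalues $\tau$, with rates and an explicit collapse profile, for every smooth potential and every smooth kernel factor. The effect of conjugacy with the Hamiltonian is then determined. For analytic data, the supraquantized operator is the only one whose energy-filtered eigenfunctions have mean arrival time $\tau$ to all orders in $\tau$. Weyl, Born-Jordan and symmetric quantizations deviate by explicit terms of order $\tau^5$. The hypothesis that conjugacy gives the smallest position uncertainty at arrival is shown to be false for the confined operators, already for the harmonic oscillator. Finally, a polynomial potential admits an ordering rule conjugate with its Hamiltonian exactly when it is at most quadratic or is a pure power plus a constant.
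\end{abstract}

\section{Introduction}

A classical observable has many quantum images. Each rule for ordering position and momentum gives its own operator, and further images can be built with no ordering rule at all. For most observables the theory offers no test by which to choose among them. The time of arrival is an exception, because its eigenvalues make a prediction about the dynamics. A particle prepared in an eigenstate with eigenvalue $\tau$ ought to be found at the arrival point at time $\tau$. This property is called unitary arrival \cite{GCB}.

In this paper we will determine which time of arrival operators pass this test, and how accurately. We consider a particle of mass $\mu$ in a potential $V(q)$ in one dimension, arriving at the origin. Its classical arrival time, expanded about the free one, is the local time of arrival (LTOA) \cite{G04},
\begin{equation}\label{ltoa}
-\sum_{k=0}^\infty(-1)^k\frac{(2k-1)!!}{k!}\frac{\mu^{k+1}}{p^{2k+1}}\int_0^q\big(V(q)-V(x)\big)^k\dd x .
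\end{equation}
Galapon and Magadan \cite{GM} quantized \eqref{ltoa} with a general ordering rule and confined the resulting operators to an interval $[-l,l]$. They found numerically that the Weyl, Born-Jordan and symmetric operators all show unitary arrival, for the harmonic and the sinusoidal potential, at eigenvalues of order $10^{-3}$ to $10^{-2}$. A strongly deformed operator did not.

The quantized operators generally violate the relation $[\opr H,\opr T]=i\hbar$. An operator that satisfies it had been constructed by Galapon without quantization, and is called the supraquantized operator \cite{G04}. Reference \cite{GM} therefore ends by asking what conjugacy contributes to the dynamics. It offers the hypothesis that the conjugate operator has the sharpest arrival. This means that the arrival occurs exactly at the eigenvalue, and that the position uncertainty then reached is the least possible.

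Since then Pablico and Galapon have obtained all corrections to the Weyl operator that make up the supraquantized one \cite{PG23} and have related them to the Moyal bracket \cite{PG24}. Other conjugate operators were described in \cite{FDG}. Pablico, Magadan, Arguelles and Galapon \cite{PMAG} found the supraquantized kernel in closed form for a class of potentials and reported, numerically, that it gives a sharper arrival than Weyl quantization. For the free particle, unitary arrival was likewise known from numerical work \cite{MLP,GCB,GDME} until Magadan and Galapon \cite{MG25} proved it from the explicit eigenfunctions of the Aharonov-Bohm operator. We know of no proof in the presence of a potential, where the eigenfunctions are not available in closed form \cite{G06,GM}. Nor do we know of a theorem that ties conjugacy to their dynamics.

Here we supply both. We prove that, for any smooth potential and kernel factor, every eigenfunction with a small eigenvalue $\tau$ collapses at time $\tau$ to a width of order $\hbar\tau/\mu l$. Unitary arrival is thus universal and does not depend on conjugacy. The two parts of the sharpest arrival hypothesis then have different answers. The part on the uncertainty is false. The part on timing has an asymptotic version that is true, and for analytic data this version characterizes the supraquantized operator. We also find all polynomial potentials for which some ordering rule is conjugate with the Hamiltonian. They include the quartic oscillator, although conjugacy has been thought unattainable by quantization in nonlinear systems \cite{PG23,PMAG}. All dynamical statements concern the confined operators at an arbitrary fixed $l$.

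The paper is organized as follows. Section~\ref{ops} defines the operators. Section~\ref{order} classifies the conjugate ordering rules. Section~\ref{eigen} obtains the eigenfunctions, and Section~\ref{arrival} proves their unitary arrival. Section~\ref{sharp} treats the sharpness of the arrival and Section~\ref{mean} its timing. Section~\ref{conc} concludes.

\section{Time of arrival operators in position representation}\label{ops}

We set $\hbar=\mu=1$, take $V$ real and smooth, and write $I=[-l,l]$. As in \cite{GM}, the Hamiltonian is $\opr H=-\frac12\partial_q^2+V$ on $L^2(I)$ with periodic boundary conditions, and the time of arrival operators are
\begin{equation}\label{op}
(\opr T\varphi)(q)=-i\int_{-l}^{l}T(q,q')\sgn(q-q')\,\varphi(q')\dd q' .
\end{equation}
We call the kernel factor $T$ \emph{admissible} if it is real, symmetric and smooth on $I^2$, and $T(q,q)=q/2$. Then $\opr T$ is compact and self-adjoint. Complex conjugation reverses its sign, so it is enough to treat positive eigenvalues. We also use the variables $u=(q+q')/2$ and $v=q-q'$, and write $T[u,v]$ for $T$ as a function of them.

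\subsection{The quantized operators}

A real ordering rule is a sequence of quantizing polynomials \cite{GM}, which in these variables read
\begin{equation}\label{Pn}
P_n=u^n+\sum_{1\le j\le n/2}\epsilon_{n,j}\,u^{n-2j}v^{2j}.
\end{equation}
The coefficients are arbitrary real numbers independent of $\hbar$. If $\int_0^q(V(q)-V(x))^k\dd x=\sum_nc_n(k)q^n$, the quantized LTOA has the kernel factor
\begin{equation}\label{TQ}
T_Q=\sum_{k=0}^\infty T_k,\qquad T_k=\frac{v^{2k}}{2^{k+1}(k!)^2}\sum_nc_n(k)P_n .
\end{equation}
Weyl ordering has $P_n=u^n$. For it and for the Born-Jordan and symmetric orderings the sums are \cite{GM}
\begin{gather}
T_W[u,v]=\frac12\int_0^u{}_0F_1\Big(;1;\tfrac12v^2\big(V(u)-V(x)\big)\Big)\dd x,\label{TW}\\
T_{BJ}[u,v]=\int_{-1/2}^{1/2}T_W[u+xv,v]\dd x,\qquad
T_S[u,v]=\frac12\sum_\pm T_W[u\pm\tfrac v2,v].\label{TBJ}
\end{gather}
These are admissible for every smooth $V$. So are their deformations $T\,\Omega(v)$, where $\Omega$ is real, smooth and even with $\Omega(0)=1$.

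\subsection{The supraquantized operator}

Let $\delta V=V(q)-V(q')$. The supraquantized kernel factor $T_C$ solves the time kernel equation \cite{G04,SG},
\begin{equation}\label{tke}
\partial_u\partial_vT_C=\delta V\,T_C,\qquad T_C[u,0]=\frac u2,\qquad T_C[0,v]=0 .
\end{equation}
Equivalently,
\begin{equation}\label{volt}
T_C=\frac u2+\int_0^u\!\!\int_0^v\delta V\,T_C .
\end{equation}
Iteration of this Volterra equation converges with all derivatives on $I^2$ to a unique solution, which is admissible. If $V$ is real analytic on $I$, the iteration also converges for $q,q'$ in a convex symmetric complex neighborhood of $I$, so that $T_C$ is real analytic.

\section{Ordering rules conjugate with the Hamiltonian}\label{order}

We first ask when a quantized operator can be conjugate with the Hamiltonian. Let $V$ be a polynomial. With units restored, $T_k$ carries the factor $(\mu/\hbar^2)^k$. Hence $T_Q$ satisfies the differential equation in \eqref{tke} identically in $\hbar$ when
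\begin{equation}\label{conjk}
\partial_u\partial_vT_k=\delta V\,T_{k-1},\qquad k=1,2,\dots,
\end{equation}
and we then call the rule conjugate for $V$. Weyl ordering is known to be conjugate when $\deg V\le2$ \cite{G04}.

\subsection{Pure powers}

Let $V=\lambda q^d$ with $d\ge1$ and $\lambda\ne0$. Since $\int_0^1(1-x^d)^k\dd x=\prod_{j=1}^k dj/(dj+1)$, equation \eqref{TQ} becomes
\begin{equation}\label{power}
T_k=\lambda^kb_k\,v^{2k}P_{dk+1},\qquad b_0=\frac12,\qquad b_k=\frac{d}{2k(dk+1)}\,b_{k-1}.
\end{equation}
The potential difference is homogeneous of degree $d$ and odd in $v$,
\begin{equation}\label{dV}
\delta V=\lambda d\,v\Big(u^{d-1}+\frac{(d-1)(d-2)}{24}u^{d-3}v^2+\cdots\Big).
\end{equation}
By induction, the $k$th term in the iteration of \eqref{volt} is $\lambda^kv^{2k}$ times a homogeneous polynomial of degree $dk+1$ that is even in $v$. By \eqref{dV}, its coefficient of $u^{dk+1}$ obeys the recursion for $b_k$. The polynomial divided by $b_k$ therefore has the form \eqref{Pn}. Choosing it as $P_{dk+1}$ gives an ordering rule, depending only on $d$, for which $T_Q=T_C$. For the quartic oscillator the rule begins with $P_5=u^5+\frac5{24}u^3v^2$.

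\subsection{Other polynomials}

Now let the nonconstant terms of $V$ have highest degree $d\ge3$ and lowest degree $d_0<d$. Suppose a rule is conjugate for $V$. The homogeneous parts of highest and lowest degree in \eqref{conjk} show that it is conjugate for both $q^d$ and $q^{d_0}$.

Write $\epsilon_n=\epsilon_{n,1}$, with $\epsilon_1=0$. For any power $q^d$, the coefficient of $v^{2k+1}$ in \eqref{conjk} gives
\begin{equation}\label{eps}
(k+1)(dk-1)\,\epsilon_{dk+1}=k(dk+1)\Big[\epsilon_{d(k-1)+1}+\frac{(d-1)(d-2)}{24}\Big].
\end{equation}
In terms of $z_k=48\epsilon_{dk+1}/(dk+1)-(d-2)$ this reads
\begin{equation}\label{zk}
(k+1)(dk-1)z_k=k(dk-d+1)z_{k-1}+d-2,\qquad z_0=2-d .
\end{equation}
For $d\ge2$ it follows that $(k+1)|z_k|\le k|z_{k-1}|+(d-2)/(dk-1)$, so $z_k=O(k^{-1}\log k)$. Thus $48\epsilon_n/n\to d-2$ along $n\equiv1 \pmod d$. If $d_0\ge2$, the two powers give different limits along $n\equiv1\pmod{dd_0}$, which is impossible.

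If $d_0=1$, equation \eqref{eps} for the first power gives $\epsilon_{k+1}=k\epsilon_2$, and so $\epsilon_{2d+1}=2\epsilon_{d+1}$. But \eqref{zk} gives $z_1=0$ and $z_2=(d-2)/(6d-3)$, whence
\[
48\,(2\epsilon_{d+1}-\epsilon_{2d+1})=\frac{4(d-1)(d-2)}{3(2d-1)}\ne0 .
\]
This is again a contradiction, and we have the following.

\begin{result}\label{R1}
A polynomial potential admits a conjugate real ordering rule if and only if $\deg V\le2$ or $V=V(0)+\lambda q^d$. In these cases the supraquantized operator is itself a quantization of the LTOA.
\end{result}

\noindent The rule depends on $d$, so there is no conflict with the known obstructions to quantizing all observables by a single rule.

\section{Eigenfunctions of the time of arrival operators}\label{eigen}

We now fix an admissible $T$ and obtain its eigenfunctions. Let $\opr T\varphi=\tau\varphi$ with $\|\varphi\|=1$ and $\tau>0$ sufficiently small. Constants $C$ may depend on $T$, $V$ and $l$, but not on $\tau$ or $\varphi$. A norm without a subscript is the $L^2$ norm.

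\subsection{Reduction to a differential equation}

Let $N(f)=\sup_{q\in I}|\int_{-l}^qf|$. Let $F_f$ and $G_f$ denote $\int_I\partial_q^jT(q,q')\sgn(q-q')f(q')\dd q'$ for $j=1$ and $j=2$. Symmetry and $T(q,q)=q/2$ imply $\partial_qT=1/4$ on the diagonal. Hence
\begin{equation}\label{diff}
i(\opr Tf)'=qf+F_f,\qquad F_f'=\tfrac12f+G_f .
\end{equation}
Integration by parts on each side of $q'=q$ gives
\begin{equation}\label{Nbound}
\|\opr Tf\|_\infty+\|G_f\|_\infty\le CN(f).
\end{equation}
By \eqref{diff} the eigenfunction is smooth, and in the variable $x=q/\sqrt\tau$ it satisfies
\begin{equation}\label{ode}
\varphi_{xx}+ix\varphi_x+\tfrac{3i}2\varphi=-iG_\varphi .
\end{equation}
The potential and the ordering enter only on the right hand side.

The homogeneous equation has the solutions ${}_1F_1(\frac34;\frac12;-\frac i2x^2)$ and $x\,{}_1F_1(\frac54;\frac32;-\frac i2x^2)$, which are the free eigenfunctions \cite{MG25}. By the large-argument expansion of ${}_1F_1$ \cite[Eq.~13.7.2]{DLMF}, they are nonzero multiples of $|x|^{1/2}e^{-ix^2/2}$ and $\sgn(x)|x|^{1/2}e^{-ix^2/2}$, up to $O(|x|^{-3/2})$. Taking combinations, we obtain two solutions
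\begin{equation}\label{wpm}
w_\pm(x)=\theta(\pm x)\,|x|^{1/2}e^{-ix^2/2}+O\big((1+|x|)^{-3/2}\big),
\end{equation}
where $\theta$ is the step function. Their Wronskian is $w_-w_+'-w_-'w_+=\gamma e^{-ix^2/2}$ with $\gamma\ne0$.

Extend $G_\varphi$ continuously by constants outside $I$. A particular solution of \eqref{ode} is
\[
y(x)=\frac i\gamma\Big[w_-(x)\int_{-\infty}^xw_+G_\varphi\,e^{ix'^2/2}\dd x'+w_+(x)\int_x^\infty w_-G_\varphi\,e^{ix'^2/2}\dd x'\Big].
\]
For $x\ge0$ the two integrals are at most $C\|G_\varphi\|_\infty(1+x)^{3/2}$ and $C\|G_\varphi\|_\infty(1+x)^{-1/2}$. These powers are cancelled by $w_-(x)$ and $w_+(x)$. The case $x\le0$ is symmetric. Returning to the variable $q$, there are constants $a_\pm$ such that
\begin{equation}\label{split}
\varphi=U+y,\qquad U=\frac{\sqrt2\,\tau^{1/4}}{l}\sum_\pm a_\pm w_\pm\Big(\frac q{\sqrt\tau}\Big),\qquad\|y\|_\infty\le CN(\varphi).
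\end{equation}

Let $|a|^2=|a_+|^2+|a_-|^2$. Define
\begin{equation}\label{g}
g(q)=a_{\sgn q}\,\frac{\sqrt{2|q|}}{l}\quad\text{on }I,
\end{equation}
and $g=0$ elsewhere, so that $\|g\|=|a|$. By \eqref{wpm},
\begin{equation}\label{rho}
U=g\,e^{-iq^2/2\tau}+\rho,\qquad\|\rho\|\le C|a|\tau^{1/2},\qquad\|\rho\|_1\le C|a|\tau^{3/4}.
\end{equation}
Since $N(\varphi)\le\sqrt{2l}$, equation \eqref{split} bounds $\|U\|$, and so $|a|\le C$. The integrals $\int_0^Xx^{1/2}e^{-ix^2/2}\dd x$ are bounded uniformly in $X$. Therefore
\begin{equation}\label{NU}
N(U)\le C\tau^{3/4}.
\end{equation}

\subsection{The remainder}

We claim that $N(\varphi)\le C\tau^{3/4}$. The constant in \eqref{split} need not be small, so this does not follow by iteration. We use instead the orthogonality of $\varphi$ to the null space of $\opr T$.

Suppose the claim fails. Then there are eigenfunctions $\varphi_n$ for which $m_n=N(\varphi_n)$ satisfies $m_n\tau_n^{-3/4}\to\infty$, and necessarily $\tau_n\to0$. The functions $y_n/m_n$ are uniformly bounded. Along a subsequence they converge weakly-$*$ to some $z\in L^\infty(I)$, and their primitives converge uniformly by the Arzel\`a-Ascoli theorem. With \eqref{NU} this gives
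\begin{equation}\label{limit}
N(\varphi_n/m_n-z)\to0,\qquad N(z)=1 .
\end{equation}
By \eqref{Nbound}, $\opr Tz$ is the $L^2$ limit of $\tau_n\varphi_n/m_n$, which is zero.

Equation \eqref{diff} now gives $qz=-F_z$, and then $qz'+\frac32z=-G_z$ for $q\ne0$. The only bounded solution is
\[
z(q)=-\int_0^1x^{1/2}G_z(xq)\dd x .
\]
Since $z$ is bounded, $G_z$ is Lipschitz, and hence so is $z$. Integration by parts then gives $|\langle z,f\rangle|\le C_zN(f)$. By \eqref{limit}, $\langle z,\varphi_n/m_n\rangle\to\|z\|^2>0$. But $\langle z,\varphi_n\rangle=0$, because $\opr Tz=0$ and $\tau_n\ne0$. This contradiction proves the claim. Together with \eqref{split} and \eqref{rho} it yields the following.

\begin{result}\label{R2}
For any admissible kernel factor, every normalized eigenfunction with a small eigenvalue $\tau>0$ satisfies
\begin{equation}\label{asym}
\|\varphi-U\|_\infty\le C\tau^{3/4},\qquad\|\varphi-g\,e^{-iq^2/2\tau}\|\le C\tau^{1/2},
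\end{equation}
for some $a_\pm$ with $|a|=1+O(\tau^{1/2})$.
\end{result}

\subsection{Incidence from both sides}\label{both}

The amplitudes $a_-$ and $a_+$ describe incidence from the left and from the right. We now show that small eigenvalues exist and that both kinds of incidence occur.

Let $\zeta_k=e^{ikq}\zeta$, where $\zeta\in C_c^\infty(-l,-l/2)$ is normalized and $k\to\infty$. Two integrations by parts give $k\opr T\zeta_k=-q\zeta_k+O(1/k)$, so that $\|(k\opr T-\frac34l)\zeta_k\|\le\frac14l+O(1/k)$. By Chebyshev's inequality, at least half of the weight of $\zeta_k$ lies on eigenvalues in $[l/4k,\,5l/4k]$.

By \eqref{diff}, every $f$ in the span of the corresponding eigenfunctions has $\|f'\|\le Ck\|f\|$. The min-max principle for the Neumann Laplacian then bounds the dimension of this span by $Ck$. For each of these eigenfunctions, \eqref{rho}, \eqref{asym} and van der Corput's lemma give
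\[
|\langle\zeta_k,\varphi\rangle|\le C|a_-|k^{-1/2}+Ck^{-3/4}.
\]
Summing the squares, $\frac12\le C\max|a_-|^2+Ck^{-1/2}$. Hence there is a $c>0$ and a sequence of eigenfunctions with $\tau\to0^+$ and $|a_-|\ge c$. The mirror argument gives a sequence with $|a_+|\ge c$.

\section{Unitary arrival of the eigenfunctions}\label{arrival}

We now obtain $\varphi(t)=e^{-i\opr Ht}\varphi$. We rescale $a_\pm$ so that $|a|=1$, which preserves the second bound in \eqref{asym}. Fix $0<s_0<1$ and consider the times for which $s=1-t/\tau$ satisfies $|s|\le s_0$. Constants may now depend on $s_0$. We first evolve freely on the line and afterwards restore the confinement and the potential.

Let $g_\tau$ be $g$ multiplied by $\min\{1,\tau^{-1}\mathrm{dist}(q,\{0,\pm l\})\}$. Then
\[
\|g-g_\tau\|\le C\tau^{1/2},\qquad\|g_\tau'\|\le C\tau^{-1/2}.
\]
On $L^2(\mathbb R)$ put $\phi(t)=\mathcal Ug_\tau$, where $\mathcal U=e^{-itp^2/2}e^{-iq^2/2\tau}$ and $p=-i\partial_q$. We have $\mathcal U^\dagger q\,\mathcal U=X$ with $X=sq+tp$. Thus, uniformly for real $|c|\le l$,
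\begin{equation}\label{mom}
\|(q-c)\phi(t)\|=\|(sq-c)g_\tau-itg_\tau'\|=\|(sq-c)g\|+O(\tau^{1/2}).
\end{equation}

Next we bound the part of $\phi(t)$ outside $I$. Choose a real $b\in C_c^\infty(-l,l)$ with $b(q)=q$ for $|q|\le s_0l$, so that $b(sq)g_\tau=sqg_\tau$. From $(e^{ikX}g_\tau)(q)=e^{iksq+ik^2st/2}g_\tau(q+kt)$ we get
\[
\|(e^{ikX}-e^{iksq})g_\tau\|\le\tfrac12k^2t+|k|t\|g_\tau'\| .
\]
Integrating against the Fourier transform of $b$ gives $\|(b(X)-b(sq))g_\tau\|\le C\tau^{1/2}$. Therefore
\begin{equation}\label{tail}
\|q\phi(t)\|_{L^2(|q|>l)}\le\|(X-b(X))g_\tau\|\le C\tau^{1/2}.
\end{equation}

The free evolution with periodic boundary conditions is $\sum_n\phi(q+2nl,t)$. By the Cauchy-Schwarz inequality and \eqref{tail}, the terms with $n\ne0$ contribute in $L^2(I)$ at most
\[
\sum_{n\ne0}\frac{\|q\phi(t)\|_{L^2(I+2nl)}}{(2|n|-1)l}\le C\tau^{1/2}.
\]
By Duhamel's formula the potential changes the propagator by at most $t\sup_I|V|$ in norm. With \eqref{asym} we conclude that
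\begin{equation}\label{close}
\|\varphi(t)-\phi(t)\|_{L^2(I)}\le C\tau^{1/2}.
\end{equation}

By \eqref{tail} and \eqref{close}, the estimate \eqref{mom} also holds for $\|(q-c)\varphi(t)\|$. Its minimum over $c$ is the position uncertainty $\Delta q(t)$. The difference of its squares at $c=\pm l$ gives the mean position. The density $|g|^2$ has mean and variance
\[
\bar q=\tfrac23l\,(|a_+|^2-|a_-|^2),\qquad\sigma^2=\tfrac12l^2-\bar q^{\,2}\ge\tfrac1{18}l^2 .
\]
Finally, at $t=\tau$ the free propagator gives $(\mathcal Ug)(q)=(2\pi i\tau)^{-1/2}e^{iq^2/2\tau}\int e^{-iqq'/\tau}g(q')\dd q'$. We have thus established unitary arrival.

\begin{result}\label{R3}
For any smooth potential and any admissible kernel factor, every normalized eigenfunction with a small eigenvalue $\tau>0$ satisfies, uniformly for $|t-\tau|\le s_0\tau$,
\begin{equation}\label{laws}
\langle q\rangle_t=\Big(1-\frac t\tau\Big)\bar q+O(\tau^{1/2}),\qquad
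\Delta q(t)=\Big|1-\frac t\tau\Big|\,\sigma+O(\tau^{1/2}).
\end{equation}
In this window the uncertainty is least at a time $\tau+O(\tau^{3/2})$. Up to $O(\tau^{1/2})$ in $L^2(I)$, the state at time $\tau$ is
\begin{equation}\label{profile}
\sqrt{\frac l{i\pi\tau}}\;e^{iq^2/2\tau}\int_0^1\sqrt x\,\big(a_+e^{-ixlq/\tau}+a_-e^{ixlq/\tau}\big)\dd x .
\end{equation}
\end{result}

The integral in \eqref{profile} is $O(\tau/|q|)$. So for $0<\varepsilon\le l$ the probability of $|q|>\varepsilon$ at time $\tau$ is at most $C\tau/\varepsilon$, and the densities converge to $\delta(q)$. The potential and the ordering affect the leading terms only through $a_\pm$. The non-nodal and nodal collapses of \cite{GM} correspond to $a_+=a_-$ and $a_+=-a_-$. A drift of the mean position, as seen there for the sinusoidal potential, corresponds to $|a_+|\ne|a_-|$.

\section{The sharpness of the arrival}\label{sharp}

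We now fix $\tau>0$, not necessarily small, and vary the ordering rule. Let $V=\lambda q^d$ with $\lambda\ne0$ and $d\ge1$. By Result~\ref{R1}, the conjugate operator is one of the operators being compared.

Let $\mathcal K$ be the space of real functions in $L^2(I^2)$ that are even in $v$ and, when $d$ is even, also odd in $u$. Let $\mathcal A\subset\mathcal K$ be the set of kernel factors of the rules with finitely many nonzero $\epsilon_{n,j}$. All of them are admissible. By \eqref{power},
\[
\mathcal A=T_W+\mathrm{span}\big\{u^nv^{(d+2)k+1-n}:\ k\ge1,\ 0\le n\le dk-1,\ n\equiv dk+1\ (\mathrm{mod}\ 2)\big\}.
\]
This affine set is dense in $\mathcal K$. To see it, let $S\in\mathcal K$ be orthogonal to all these monomials. Every odd $n$ occurs in the list, and so does every even $n$ when $d$ is odd. For each such $n$ the exponents of $v$ include an infinite arithmetic progression. By the Weierstrass theorem, the moment $\int Su^n\dd u$ then vanishes for almost every $v$. The remaining moments vanish by parity, so $S=0$.

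Now let $Z\subset I$ be a nonempty open set symmetric about the origin. Take a two-dimensional space of even functions supported in $Z$ and apply $e^{i\opr H\tau}$ to it. On the resulting complex space the quadratic form $\int\zeta^2\dd q$ vanishes at some unit vector $\zeta$. Thus $\zeta$ is orthogonal to $\bar\zeta$, and $e^{-i\opr H\tau}\zeta$ is supported in $Z$. The operator
\[
A=\tau\big(|\zeta\rangle\langle\zeta|-|\bar\zeta\rangle\langle\bar\zeta|\big)
\]
has eigenvalues $\pm\tau$ and $0$. It has the form \eqref{op} with the factor $-2\tau\sgn(q-q')\,\mathrm{Im}\,[\zeta(q)\bar\zeta(q')]$. This factor lies in $\mathcal K$, since $\zeta$ is even when $d$ is even.

The norm of the operator \eqref{op} is at most the $L^2$ norm of its factor. For small $\delta>0$ we can therefore choose $T^\pm\in\mathcal A$ with $\|\opr T^\pm-(1\pm2\delta)A\|<\delta\tau$. The largest eigenvalue of $\opr T^+$ exceeds $\tau$, and that of $\opr T^-$ is below $\tau$. By continuity some convex combination $\opr T$ has largest eigenvalue exactly $\tau$, and $\|\opr T-A\|\le3\delta\tau$. Its normalized eigenfunction obeys $\|(A-\tau)\varphi\|\le3\delta\tau$. The component of $\varphi$ orthogonal to $\zeta$ thus has norm at most $3\delta$. At time $\tau$ the probability outside $Z$ is at most $9\delta^2$. Taking $Z$ to be a small interval about the origin, we obtain the following.

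\begin{result}\label{R4}
Let $V=\lambda q^d$ with $\lambda\neq0$ and $d\ge1$. For every $\tau>0$ and $\varepsilon>0$ there is a real ordering rule whose confined operator has the eigenvalue $\tau$, with an eigenfunction for which $|\langle q\rangle_\tau|+\Delta q(\tau)<\varepsilon$.
\end{result}

The uncertainty of any given eigenfunction of $\opr T_C$ is continuous and positive in $t$, so it has a positive minimum on each compact time interval. Some ordering rule therefore arrives more sharply at the same eigenvalue. For the confined operators the least-uncertainty part of the hypothesis of \cite{GM} is false, even for the harmonic oscillator. This is compatible with \cite{PMAG}, where the comparison is with Weyl ordering only.

Taking $Z=\{l/2<|q|<l\}$ instead gives an ordering rule with an eigenfunction that fails to arrive at its eigenvalue. So the threshold on $\tau$ and the constants in Result~\ref{R3} cannot all be independent of the operator. This also reconciles Result~\ref{R3} with the failure seen in \cite{GM} for a large deformation. That operator, too, shows unitary arrival at sufficiently small eigenvalues.

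\section{Conjugacy and the mean time of arrival}\label{mean}

We now look for the effect of conjugacy in the timing of the arrival. The errors in \eqref{laws} are too large to reveal it. We therefore select from the eigenfunction one direction of incidence and a window of energies. This removes the slow components and the waves diffracted at $\pm l$.

\subsection{The incident packet}

Write $h=\tau$. Extend $V$ to a smooth compactly supported function, let $\opr H_\infty$ be the Hamiltonian on the line, and put $E=h^2\opr H_\infty$. Fix a real window $f\in C_c^\infty(0,l^2/2)$, not identically zero, and let $K=\{q<0:\ q^2/2\in\mathrm{supp}\,f\}$. Fix a real $\chi\in C_c^\infty(-l,0)$ equal to $1$ near $K$. The packet incident from the left is
\[
\psi=B\varphi,\qquad B=\chi f(E)\chi .
\]
We consider eigenfunctions with $|a_-|\ge c>0$, which exist by Section~\ref{both}. The mean arrival time of $\psi$ is the mean time it spends to the left of the origin,
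\begin{equation}\label{tbar}
\bar t=\frac1{\|\psi\|^2}\int_0^{2\tau}\|\theta(-q)e^{-i\opr Ht}\psi\|^2\dd t .
\end{equation}
Incidence from the right is defined by the mirror construction.

We use the semiclassical Weyl calculus in $q$ and $\xi=hp$. The notation $O(h^\infty)$ means $O(h^n)$ for every $n$. We need the following standard facts \cite{Zworski,DS}.
\begin{enumerate}
\item[(a)] The symbol of a product is given by the Moyal expansion, which is local in $(q,\xi)$. Each commutator gains a factor $h$.
\item[(b)] The wavefront set of a bounded family of solutions of $A\varphi=0$ omits the points where the principal symbol of $A$ is nonzero.
\item[(c)] The operator $f(E)$ is pseudodifferential with principal symbol $f(\xi^2/2)$. Each further coefficient is a finite combination of the $f^{(j)}(\xi^2/2)$, $j\ge1$, with factors independent of $f$ \cite[Ch.~8]{DS}.
\item[(d)] For bounded $t/h$, the evolution $e^{-i\opr H_\infty t}$ carries a state localized in a compact set of phase space along $(q,\xi)\mapsto(q+\xi t/h,\xi)$, up to $O(h^\infty)$. This is Egorov's theorem \cite[Ch.~11]{Zworski}.
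\item[(e)] For $\alpha\in C_c^\infty$, an operator with principal symbol $A_0$ multiplies $\alpha(q)e^{-iq^2/2h}$ by $A_0(q,-q)$, up to $O(h)$.
\end{enumerate}

To bring $\opr T$ into this calculus, extend $\varphi$ by zero and extend $T$ to a real symmetric function in $C_c^\infty(\mathbb R^2)$. The Weyl symbol of the extended operator is
\begin{equation}\label{symbol}
-2\int_0^\infty T[q,v]\sin(pv)\dd v\ \sim\ -2\sum_{j\ge0}(-1)^j\,\partial_v^{2j}T[q,0]\,\Big(\frac h\xi\Big)^{2j+1}.
\end{equation}
This is a semiclassical symbol away from $\xi=0$. The part near $\xi=0$ has a momentum-space kernel that decays rapidly in $p-p'$. It therefore contributes $O(h^\infty)$ when composed with an operator localized at larger $|\xi|$. So the calculus applies to $\opr T$ on $\Gamma=\{|q|<l,\ \xi\ne0\}$.

On $\Gamma$ the principal symbol of $\opr T/h-1$ is $-q/\xi-1$. By (b), the wavefront set of $\varphi$ in $\Gamma$ lies on the line $\xi=-q$. Since $B$ is localized in a compact subset of $\Gamma$, the packet $\psi$ is localized on
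\[
\Lambda=\{(q,-q):\ q\in K\}.
\]
Let $A$ have principal symbol $A_0$ on $\Gamma$. By \eqref{asym} and (e), $\|\psi\|$ is bounded below and
\begin{equation}\label{avg}
\frac{\langle\psi,A\psi\rangle}{\|\psi\|^2}=\big\langle A_0(q,-q)\big\rangle_f+O(h^{1/2}).
\end{equation}
Here $\langle\,\cdot\,\rangle_f$ is the normalized average over $K$ with weight $|q|f(q^2/2)^2$.

\subsection{The supraquantized operator and the mean arrival time}

We now show that the expectation value of $\opr T_C$ is the mean arrival time. For free motion, the agreement of the Aharonov-Bohm operator with the first moment of the current is well known \cite{Delgado,ML}. For a general potential it follows from an exact identity.

Let $\opr T_L$ be the operator \eqref{op} with the factor $\theta(-u)T_C$. Because $T_C[0,v]=0$, differentiating the step function produces no singular term. By \eqref{tke}, as distributions,
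\[
\partial_u\partial_v\big(\theta(-u)T_C\sgn v\big)=\theta(-u)\big(\delta(v)+\delta V\,T_C\sgn v\big).
\]
The commutator with the Hamiltonian acts on kernels as $-\partial_u\partial_v+\delta V$. Hence, as forms on $C_c^\infty(-l,l)$,
\begin{equation}\label{half}
[\opr H,\opr T_L]=i\,\theta(-q).
\end{equation}
The same computation without the step function gives $[\opr H,\opr T_C]=i$.

Choose $\eta\in C_c^\infty(-l,l)$ equal to $1$ on a symmetric interval that contains $\mathrm{supp}\,\chi$, and put $\Psi(t)=\eta\,e^{-i\opr H_\infty t}\psi$. By (d), for $0\le t\le2\tau$ the packet is localized over $(1-t/\tau)K$, where $\eta=1$. Thus $i\partial_t\Psi=\opr H\Psi+O(h^\infty)$, and Duhamel's formula gives $\Psi(t)=e^{-i\opr Ht}\psi+O(h^\infty)$. From \eqref{half},
\[
\frac{\mathrm d}{\mathrm dt}\langle\Psi,\opr T_L\Psi\rangle=-\|\theta(-q)\Psi\|^2+O(h^\infty).
\]
At $t=0$ the packet is supported in $q<0$, where the kernels of $\opr T_L$ and $\opr T_C$ agree. At $t=2\tau$ it lies in $q>0$ up to $O(h^\infty)$, and there the kernel of $\opr T_L$ vanishes. Integration over $t$ gives
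\begin{equation}\label{flux}
\bar t=\frac{\langle\psi,\opr T_C\psi\rangle}{\|\psi\|^2}+O(h^\infty).
\end{equation}
On the line, the current $J(t)$ at the origin is the rate of decrease of the probability on the left. An integration by parts shows that $\bar t$ also equals $\|\psi\|^{-2}\int_0^{2\tau}tJ(t)\dd t$, up to $O(h^\infty)$.

\subsection{The deviation from the eigenvalue}

Let $D=T-T_C$. It is even in $v$ and vanishes at $v=0$, so for some $m\ge1$
\begin{equation}\label{defect}
D[u,v]=r(u)\,v^{2m}+O(v^{2m+2}).
\end{equation}
The identity $B\opr TB=\frac12(B^2\opr T+\opr TB^2)-\frac12[B,[B,\opr T]]$ and the eigenvalue equation give
\begin{equation}\label{double}
\langle\psi,\opr T\psi\rangle=\tau\|\psi\|^2-\tfrac12\langle\varphi,[B,[B,\opr T]]\varphi\rangle .
\end{equation}
Up to $O(h^\infty)$, the last term depends only on the symbols near $\Lambda$. There $B$ may be replaced by $f(E)$.

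On $\Gamma$ we have $[E,\opr T_C]=ih^2$. By the Leibniz rule, the identity of symbols
\[
[f(E),\opr T_C]=ih^2f'(E)
\]
holds at a point $(q,\xi)\in\Gamma$ whenever $f$ is a polynomial near $\xi^2/2$. By (a) and (c), each of its coefficients involves only finitely many derivatives of $f$ at $\xi^2/2$. It therefore holds for every $f$. Since $f(E)$ commutes with $f'(E)$, the operator $\opr T_C$ contributes $O(h^\infty)$ to the double commutator.

By \eqref{symbol}, the leading symbol of $\opr D$ is $-2(-1)^m(2m)!\,r(q)(h/\xi)^{2m+1}$. By (a), it contributes $O(h^{2m+3})$ to the double commutator. Equations \eqref{flux} and \eqref{double} now give
\[
\bar t-\tau=-\frac{\langle\psi,\opr D\psi\rangle}{\|\psi\|^2}+O(h^{2m+3}),
\]
and \eqref{avg} turns this into
\begin{equation}\label{lag}
\bar t-\tau=2(-1)^{m+1}(2m)!\,\Big\langle\frac{r(q)}{q^{2m+1}}\Big\rangle_{\!f}\,\tau^{2m+1}+O(\tau^{2m+3/2}).
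\end{equation}
The same formula holds for incidence from the right, with the average taken over $-K$.

If $D$ vanishes to infinite order at $v=0$, then \eqref{lag} holds with $r=0$ for every $m$. Otherwise take the least $m$ with $r\not\equiv0$. Choose the side and the window so that $r$ has a fixed sign on the averaging set. The coefficient in \eqref{lag} is then nonzero, and Section~\ref{both} provides eigenfunctions incident from that side. We arrive at the following.

\begin{result}\label{R5}
Let $V$ be smooth and $T$ admissible. The mean arrival time obeys \eqref{lag} whenever the amplitude on the chosen side is bounded below. The relation $\bar t=\tau+O(\tau^\infty)$ holds for every window and both sides if and only if $T-T_C$ vanishes to infinite order on the diagonal. If $V$ and $T$ are real analytic, it holds if and only if $\opr T$ is the supraquantized operator.
\end{result}

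\noindent In particular, conjugacy alone is not enough. Analytic admissible solutions of the time kernel equation with $T(q,-q)\not\equiv0$ (compare \cite{FDG}) fail the test. The boundary condition $T(q,-q)=0$ thus has a dynamical meaning, which enters through \eqref{half}.

\subsection{Weyl, Born-Jordan, symmetric and deformed operators}

Insert $T_C=u/2+t_1(u)v^2+t_2(u)v^4+\cdots$ and $\delta V=V'v+V'''v^3/24+\cdots$ in \eqref{tke}. This gives
\[
t_1'=\tfrac14uV',\qquad t_2'=\tfrac14V't_1+\tfrac1{192}uV''',\qquad t_1(0)=t_2(0)=0 .
\]
The Weyl factor \eqref{TW} satisfies the same equations without the term in $V'''$. That term is the leading part of the first correction found in \cite{PG23}. By \eqref{TBJ}, $T_{BJ}$ and $T_S$ exceed $T_W$ by $t_1''v^4/24$ and $t_1''v^4/8$, up to $O(v^6)$. Thus \eqref{defect} holds with $m=2$ and
\[
192\,r(u)=\beta\,(uV''+V')-\big(uV''-V'+V'(0)\big),
\]
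where $\beta=0,2,6$ for the Weyl, Born-Jordan and symmetric orderings. With units restored, \eqref{lag} becomes
\begin{equation}\label{three}
\bar t-\tau=\frac{\hbar^2\tau^5}{4\mu^3}\Big\langle\frac{(1-\beta)\,qV''(q)-(1+\beta)V'(q)+V'(0)}{q^5}\Big\rangle_{\!f}+O(\tau^{11/2}).
\end{equation}

For the harmonic oscillator, the Weyl packets are on time to all orders. The Born-Jordan packets are early by $\hbar^2\omega^2\tau^5\langle q^{-4}\rangle_f/\mu^2$ to leading order, and the symmetric ones by three times as much. For $V=\lambda q^d$ with $d\ge2$, the three leading deviations have magnitudes in the ratio
\[
(d-2):(d+2):(5d+2),
\]
so Weyl ordering is the most accurate of the three. For $d\ge3$ it is surpassed by the rule of Result~\ref{R1}, whose deviation vanishes to all orders.

The deformation $\Omega=1+\alpha v^2$ studied in \cite{GM} has $m=1$ and $r=\alpha u/2$. Its leading deviation is $2\alpha\hbar^2\tau^3\langle q^{-2}\rangle_f/\mu^2$, which appears two orders earlier than \eqref{three}.

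\section{Conclusion}\label{conc}

In this paper we derived the dynamics of the eigenfunctions of the confined time of arrival operators in the interacting case. Unitary arrival at small eigenvalues holds for every real, symmetric and smooth kernel factor with $T(q,q)=q/2$. This accounts for the similar behavior of the quantizations compared in \cite{GM}. The position uncertainty at a given eigenvalue does not single out the conjugate operator either, since for pure powers it can be made arbitrarily small by a choice of ordering. What distinguishes the supraquantized operator is the timing of the arrival. Among analytic kernel factors it alone has mean arrival times equal to its eigenvalues to all orders, and the first term in which another factor differs from it fixes the deviation.

Some questions remain open. We have not treated the limit $l\to\infty$ at fixed $\tau$, in which the kernel factors can grow exponentially. The smoothness assumption excludes rectangular barriers. Finally, Result~\ref{R4} allows ordering coefficients of either sign, as \cite{GM} does, and we do not know which rule arrives most sharply when the weights of the ordered operator products are required to be nonnegative.

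\end{document}
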